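\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1~}}

\title{From Worst-Case to Instance Optimality:\\
An Approximation Scheme for Fault-Tolerant Spanners\\ in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on a metric space is a \emph{$k$-fault-tolerant $t$-spanner} if, after any $k$ points are deleted, it still connects the remaining points by paths of stretch at most $t$. For doubling metrics the worst-case degree, weight and construction time of such spanners are known. These bounds leave open how close one can get to the lightest spanner of a \emph{given} input.

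We give an approximation scheme for this problem. For any fixed doubling dimension, $k$, $t$ and $\eps$, we compute in polynomial time a $k$-fault-tolerant $(1+\eps)t$-spanner whose weight is at most $1+\eps$ times that of the lightest $k$-fault-tolerant $t$-spanner. The exponent of the running time is an absolute constant. To our knowledge no such scheme was known even for $k=0$ in the Euclidean plane. The slack in the stretch is necessary in doubling metrics: with exact stretch the problem is APX-hard.

When $k$ is part of the input, we build a $k$-fault-tolerant $(1+\eps)$-spanner that is only a constant factor heavier than the lightest $(k+1)$-connected graph on the points, with optimal degree $O(k)$ and in optimal time $O(n\log n+kn)$. The previous weight bounds give a factor of $O(k)$.
\end{abstract}

\section{Introduction}

{\bf 1.1~ Light Fault-Tolerant Spanners.~}
Let $(X,\delta)$ be an $n$-point metric, and write $|pq|=\delta(p,q)$. Its \emph{doubling dimension} is at most $d$ if every ball can be covered by $2^d$ balls of half the radius. A subset of $\mathbb R^d$ has doubling dimension $O(d)$. An edge $pq$ has weight $|pq|$, and $\omega(H)$ is the total weight of a graph $H$ on $X$. We call $H$ a \emph{$k$-fault-tolerant} ($k$-FT) \emph{$t$-spanner} if for every $Z\subseteq X$ with $|Z|\le k$, any two points $p,q\notin Z$ are joined in $H\setminus Z$ by a path of length at most $t|pq|$. The \emph{lightness} of $H$ is $\omega(H)/W$, where $W$ is the weight of a minimum spanning tree of $X$.

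Levcopoulos, Narasimhan and Smid \cite{LNS98} introduced FT spanners. Czumaj and Zhao \cite{CZ03} obtained degree $O(k)$ and lightness $O(k^2)$ in Euclidean spaces, and both bounds are tight in the worst case. Solomon \cite{Sol14} reached degree $O(k)$ in all doubling metrics, in time $O(n\log n+kn)$ and with lightness $O(k^2+k\log n)$. Gottlieb \cite{Got15} obtained constant lightness for $k=0$. Finally, Le, Solomon and Than \cite{LST23} obtained lightness $O(k^2)$ with optimal degree and running time.

These results settle the worst case. A network designer, however, has one particular point set. Let $\OPT(k,t)$ be the minimum weight of a $k$-FT $t$-spanner of $X$. Let $\OPT(k,\infty)\le \OPT(k,t)$ be the minimum weight of a $(k+1)$-vertex-connected graph on $X$. Computing $\OPT(0,t)$ is NP-hard in the plane for every $t>1$ \cite{CC13}. Le, Solomon, Than, T\'oth and Zhang \cite{LSTTZ24} showed that the greedy spanner can be far from optimal. For $k=0$ in $\mathbb R^d$ they gave an algorithm with weight $O(\OPT(0,1+\eps))$ and stretch $1+\eps\cdot2^{O(\log^*(d/\eps))}$. Approximation schemes are known for the traveling salesman problem \cite{Aro98,BGK12} and for Euclidean $k$-connectivity \cite{CL99}, so it is natural to ask for one here.

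\begin{question}
Can the lightest spanner of a given point set, with or without fault-tolerance, be approximated to arbitrary precision in polynomial time?
\end{question}

For large $k$ even a constant factor is not provided by the known bounds. If $X$ consists of tight clusters of $k+1$ points, then $\OPT(k,t)$ can be $\Theta(kW)$, whereas the guarantee is $O(k^2W)$.

\begin{question}
Can the weight be brought within a factor of the optimum that is independent of $k$, keeping the optimal degree and running time?
\end{question}

\head{1.2~ Our Results.}
Our main theorem answers Question 1, with an arbitrarily small slack in the stretch.

\begin{theorem}\label{main}
Let $X$ be an $n$-point metric of doubling dimension $d$, and let $0\le k\le n-2$, $t>1$ and $\eps>0$. A $k$-FT $(1+\eps)t$-spanner of weight at most $(1+\eps)\OPT(k,t)$ can be computed in time $f(d,k,t,\eps)\cdot n^{O(1)}$, for some function $f$.
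\end{theorem}

On any given input, the slack can be removed for almost all values of $t$.

\begin{corollary}\label{almost}
Fix $d,k,\eps$ and $1<t_0<t_1$. There is a polynomial-time algorithm that, given $X$ and $t\in[t_0,t_1]$, returns a $k$-FT $t$-spanner. For each $X$, its weight is at most $(1+\eps)\OPT(k,t)$ for all $t$ outside a set of measure at most $\eps$.
\end{corollary}

It cannot be removed altogether.

\begin{theorem}\label{hard}
There are absolute constants $d_0$ and $\eps_0>0$ such that it is NP-hard to approximate $\OPT(0,\frac32)$ within $1+\eps_0$ in metrics of doubling dimension $d_0$.
\end{theorem}

We also answer Question 2. The bound holds even against graphs with no stretch guarantee.

\begin{theorem}\label{allk}
For any $n$-point metric of doubling dimension $d$, any $0<\eps<\frac12$ and any $1\le k\le n-2$, a $k$-FT $(1+\eps)$-spanner of degree $\eps^{-O(d)}k$ and weight $\eps^{-O(d)}\OPT(k,\infty)$ can be built in time $\eps^{-O(d)}(n\log n+kn)$.
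\end{theorem}

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Reference & Faults & Weight$/\OPT(k,t)$ & Stretch & Running time & Metric\\ \hline
\cite{Sol14} & any $k$ & $O(k+\log n)$ & $t$ & $O(n\log n+kn)$ & doubling\\ \hline
\cite{LST23} & any $k$ & $O(k)$ & $t$ & $O(n\log n+kn)$ & doubling\\ \hline
\cite{LSTTZ24} & $k=0$ & absolute constant & relaxed & polynomial & Euclidean\\ \hline\hline
{\bf Theorem \ref{main}} & fixed $k$ & $1+\eps$ & $(1+\eps)t$ & polynomial & doubling\\ \hline
{\bf Theorem \ref{allk}} & any $k$ & $O(1)$ & $t$ & $O(n\log n+kn)$ & doubling\\ \hline
\end{tabular}
\caption{\footnotesize Guarantees for fixed $d$ and $t$. The first two ratios follow from $\OPT(k,t)\ge(k+1)W/2$.}
\end{table}

The function $f$ is very large. In particular, Theorem \ref{main} does not subsume \cite{LSTTZ24} when $t$ tends to $1$ with $n$. We do not control the hop-diameter, and we leave open whether exact stretch is achievable in $\mathbb R^d$.

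\head{1.3~ Our and Previous Techniques.}
Two ideas come from work on the traveling salesman problem. One is to search inside a light spanner, as in Rao and Smith \cite{RS98}. The other is to cut out the lowest dense region repeatedly, as in Bartal, Gottlieb and Krauthgamer \cite{BGK12} and Gottlieb \cite{Got15}. We also use the net-tree and its cross edges \cite{GGN04,CGMZ05}. The spanner problem raises three further difficulties.

\emph{Failures.} A dynamic program cannot afford to record distances under all failure sets. We show that for a pair at distance $\ell$, only failures of edges of length $\Omega(\ell)$ matter. This leaves constantly many scenarios per pair.

\emph{Candidate edges.} Replacing an edge by a path creates new points of failure. We route the edges of an optimal solution through a spanner that tolerates many more than $k$ faults, so that routes which matter to the same pair do not interfere.

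\emph{Accumulated error.} A tour pays for a detour once, additively. In a spanner, one short path may be rerouted around dense regions at every scale, and its stretch must stay almost unchanged. We keep each rerouted path anchored to the original one, so that the errors do not compound.

Theorem \ref{allk} uses \cite{Sol14} for short edges and the case $k=1$ of \cite{LST23} for long ones. Solomon replaces an edge by a bipartite matching or a bipartite clique. We interpolate between the two, and charge the result to the lower bounds used by Cheriyan and Vetta \cite{CV07} for metric connectivity.

\head{1.4~ Related Results.}
Minimum spanners have been approximated in unweighted planar and apex-minor-free graphs \cite{DFG11}, and recently in unweighted unit disk graphs \cite{UDG26}. In those settings all edges have one scale. Bodwin, Dinitz, Koranteng and Wang \cite{BDKW25} proposed comparing an FT spanner with the lightest FT connected subgraph. For edge faults in general graphs they showed that the ratio can be $\Omega(n/(k^2t))$. Theorem \ref{allk} shows that the corresponding ratio is constant in doubling metrics.

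\head{1.5~ Organization.}
Section 2 collects the tools. Section 3 proves Theorem \ref{main} and Corollary \ref{almost}. Sections 4 and 5 prove Theorems \ref{allk} and \ref{hard}, respectively.

\section{Preliminaries}

Distances are accessed and manipulated at unit cost, logarithms are to base 2, and balls are closed. We use the standard packing bound: for $R\ge2r$, a ball of radius $R$ contains at most $(R/r)^{O(d)}$ points with pairwise distances greater than $r$. Points outside the failure set $Z$ are called \emph{survivors}.

\begin{theorem}[\cite{LST23}]\label{lst}
For $0<\eps<\frac12$ and $1\le k\le n-2$, a $k$-FT $(1+\eps)$-spanner of degree $\eps^{-O(d)}k$ and lightness $\eps^{-O(d)}k^2$ can be built in time $\eps^{-O(d)}(n\log n+kn)$.
\end{theorem}

The same degree and time bounds were first obtained in \cite{Sol14}.

\head{Chains.}
Fix a number $M>1$. A \emph{chain} in $H$ is a sequence of steps, each of which is an edge of $H$ or a \emph{jump} between two arbitrary points. An edge $pq$ costs $|pq|$, and a jump from $p$ to $q$ costs $M|pq|$. The next lemma packages a familiar induction.

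\begin{lemma}[Jumps Are Harmless]\label{jump}
Let $D$ be a $k$-FT $s_0$-spanner, and let $s_0s<M$. Suppose that for every $Z$ with $|Z|\le k$ and every edge $uv$ of $D\setminus Z$, there is a $u$--$v$ chain in $H$ of cost at most $s|uv|$ whose edges avoid $Z$. Then $H$ is a $k$-FT $s_0s$-spanner.
\end{lemma}
\begin{proof}
Fix $Z$ and induct on the distance between two survivors $p,q$. Concatenate the chains along a shortest $p$--$q$ path in $D\setminus Z$, and merge consecutive jumps. The resulting chain costs at most $s_0s|pq|$ and visits only survivors. Each jump has length at most $s_0s|pq|/M<|pq|$. By induction it can be replaced by a path in $H\setminus Z$ whose length is at most the cost of the jump.
\end{proof}

\head{Tame Spanners.}
A graph is \emph{$c$-tame} if its degree and lightness are at most $c$ and, for every $r>0$, every ball of radius $r$ contains endpoints of at most $c$ edges with length in $[r,2r)$.

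\begin{lemma}\label{tame}
For $0<\theta<1$ and $k'\le n-2$, a $c$-tame $k'$-FT $(1+\theta)$-spanner can be built in polynomial time, where $c=c(d,k',\theta)$.
\end{lemma}
\begin{proof}
We may assume $k'\ge1$. Apply Theorem \ref{lst} with accuracy $\theta'=\theta/100$, and let $\Delta$ be the resulting degree. For each $i$ take a maximal set of points with pairwise distances greater than $\theta'2^i$. Group the edges of length in $[2^i,2^{i+1})$ by the pair of points of this set nearest to their endpoints. Keep only $k'\Delta+1$ edges of every larger group. Tameness follows by packing. If $uv$ was discarded, some kept edge of its group avoids $Z$. A jump, that edge and another jump form a chain of cost at most $(1+20\theta')|uv|$ for $M=4$. Now apply Lemma \ref{jump}.
\end{proof}

\section{The Approximation Scheme}

We assume $\eps\le1/100$ and prove Theorem \ref{main} with $O(\eps)$ in place of $\eps$. Put
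\[
M=4t,\qquad \theta=\frac{\eps}{C_0\,t\,(k+1)},
\]
where $C_0$ is a large absolute constant. In this section a \emph{constant} may depend on $d,k,t,\eps$. The letter $c$ denotes such constants, possibly different at different occurrences. One further constant $q$ is chosen last, and $c$ never depends on it. We assume that $n$ exceeds a suitable constant, since otherwise exhaustive search suffices. We scale the metric so that $W=n^4$, and write $\OPT=\OPT(k,t)\ge W$. To \emph{buy} an edge means to put it into the output.

\subsection{The Construction}

{\bf 3.1.1~ Demands and Candidates.~}
Let $D$ be a tame $k$-FT $(1+\theta)$-spanner. Its edges are the \emph{demands}. A \emph{scenario} is a pair $(e,Z)$, where $e=uv$ is a demand and $Z\subseteq X\setminus\{u,v\}$ has at most $k$ points. An edge is \emph{blocked} in this scenario if it has an endpoint in $Z$ and its length is at least $\theta|e|$.

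\begin{lemma}[Only Long Edges Fail]\label{long}
Let $s\le2t$. Suppose that for every scenario $(uv,Z)$, $H$ has a $u$--$v$ chain of cost at most $s|uv|$ with no blocked edge. Then $H$ is a $k$-FT $(1+\theta)(s+\eps)$-spanner.
\end{lemma}
\begin{proof}
We may assume that the chain repeats no point. Then at most $2k$ of its edges touch $Z$, and each is shorter than $\theta|uv|$. Turning them into jumps adds at most $2kM\theta|uv|\le\eps|uv|$ to the cost. Apply Lemma \ref{jump}.
\end{proof}

Let $G$ be the union of $D$ and a tame $k'$-FT $(1+\theta)$-spanner, where $k'$ is the constant from the next lemma. The edges of $G$ are the \emph{candidates}.

\begin{lemma}[The Candidates Suffice]\label{cand}
For a suitable constant $k'$, there is a subgraph $H^\circ$ of $G$ with $\omega(H^\circ)\le(1+2\eps)\OPT$ and the following property. For every scenario $(uv,Z)$, $H^\circ$ contains a simple $u$--$v$ path of length at most $(1+\theta)t|uv|$ with no blocked edge.
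\end{lemma}
\begin{proof}
Let $H^*$ be an optimal $k$-FT $t$-spanner. An edge $f\in H^*$ is \emph{near} a demand $e=uv$ if $|f|\ge\theta|e|/2$ and both its endpoints are within $2t|e|$ of $u$. In that case $|f|\le4t|e|$. Since $D$ is tame, each $f$ is near at most $c_1$ demands, where $c_1$ does not depend on $k'$.

Let $m=\lceil 2c_1/(\theta\eps)\rceil$, and call a demand \emph{crowded} if more than $m$ edges are near it. The crowded demands have total weight at most $2c_1\OPT/(m\theta)\le\eps\OPT$. Two edges of $H^*$ \emph{conflict} if both are near the same uncrowded demand. Each edge has at most $c_1m$ conflicts.

We give the edges $f\in H^*$, one at a time, a \emph{route}: a path in $G$ of length at most $(1+\theta)|f|$ between the endpoints of $f$. A \emph{joint} of the route is an endpoint of one of its edges of length at least $\theta|f|/(4t)$. A route has at most $16t/\theta$ joints. If $f\in D$, its route is $f$ itself. Otherwise we choose a route whose interior avoids the endpoints of all edges conflicting with $f$, and the joints of those among them that were routed earlier. This is possible for $k'=\lceil c_1m(2+16t/\theta)\rceil$. Let $H^\circ$ consist of the routes and the crowded demands. The weight bound follows.

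Consider a scenario $(e,Z)$ with $e=uv$. If $e\in H^\circ$, it is the required path. Otherwise $e$ is uncrowded and $e\notin H^*$. The edges near $e$ conflict pairwise. Hence a point is an interior joint of at most one of their routes, and such a point is not an endpoint of any edge near $e$.

Define $Z^*$ as follows. If $z\in Z$ is an interior joint of the route of an edge $f$ near $e$, replace $z$ by an endpoint of $f$ outside $\{u,v\}$; one exists because $f\ne e$. Keep every other $z\in Z$. Take a $u$--$v$ path of length at most $t|e|$ in $H^*\setminus Z^*$, and concatenate the routes of its edges.

Suppose that the route of one of these edges $f$ contains a blocked edge, with endpoint $z\in Z$. Then $|f|\ge\theta|e|/2$, so $f$ is near $e$, and $z$ is a joint of its route. If $z$ is an endpoint of $f$, then $z\in Z^*$. If $z$ is interior, then an endpoint of $f$ is in $Z^*$. Both are impossible. Removing cycles from the concatenation gives the path.
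\end{proof}

We begin by buying all demands shorter than $n^2$. They weigh at most $cn^3\le\eps W$.

\head{3.1.2~ The Layered Graph.}
Let $N_{-1}=X$. For $0\le i\le\lceil\log W\rceil$, let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise distances greater than $2^i$. For $p\in X$ let $p_{-1}=p$, and let $p_i$ be the point of $N_i$ nearest to $p_{i-1}$, with ties broken consistently. Thus $|pp_i|<2^{i+1}$.

A \emph{node} is a pair $(x,i)$ with $i\ge0$ and $x\in N_i$. Its \emph{level} is $i$, and distances to it are measured to $x$. The nodes $(p_i,i)$ are the \emph{ancestors} of $p$. This defines the net-tree. We consider four kinds of \emph{arcs} between nodes.
\begin{itemize}
\item A \emph{tree arc} joins a node of level $i-1$ to its parent. It has level $i$ and length $M2^i$.
\item A candidate $f=pp'$ with $\theta|f|\ge1$ has level $i=\lfloor\log(\theta|f|)\rfloor$. Its \emph{edge arc} joins $(p_i,i)$ to $(p'_i,i)$, and has level $i$ and length $|f|$.
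\item A candidate $pp'$ with $\theta|pp'|<1$ has level $0$. If $p_0\ne p'_0$, it gives a \emph{jump arc} of level $0$ and length $M|p_0p'_0|$ between $(p_0,0)$ and $(p'_0,0)$. Parallel jump arcs are identified.
\item A \emph{shortcut} of level $i$ joins distinct nodes $(x,i),(y,i)$ with $|xy|\le4\cdot2^i/\theta$. It has length $|xy|$.
\end{itemize}
An edge arc \emph{represents} its candidate, and a shortcut represents the edge $xy$. An arc is blocked if it represents a blocked edge. A demand of length at least $n^2$ has the level of its edge arc, and the two ends of that arc are its \emph{terminals}.

Arcs and such demands are called \emph{items}. An item of level $j$ has \emph{size} $2^j$. Its \emph{position} is the point of one fixed end or terminal. Let $\Lambda=2^b$ be the least power of two with $\Lambda\ge100t/\theta$. The \emph{zone} of a demand of level $j$ is the set of nodes with level in $[j-b,j+b]$ that lie within $\Lambda2^j$ of its position. A zone has constant size.

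\begin{observation}\label{basic}
\begin{enumerate}
\item[(a)] Both ends of an arc of level $j$ are within $\Lambda2^j$ of its position.
\item[(b)] Let $e$ be a demand of level $j$. A walk of length at most $2t|e|$ from a terminal of $e$ stays within $\Lambda2^j$ of the position of $e$, at levels at most $j+b$. Any arc on it that represents an edge of length at least $\theta|e|$ has both ends in the zone of $e$.
\item[(c)] For $R\ge2^j$, a ball of radius $R$ contains the positions of at most $c(R/2^j)^{O(d)}$ items of level $j$.
\item[(d)] A walk of length $\lambda$ between the terminals of $e=uv$ yields a $u$--$v$ chain of cost at most $(1+4M\theta)\lambda+4M\theta|e|$, whose edges are those represented on the walk.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) is immediate. Part (c) follows from packing and the tameness of $G$.

For (b), note that $2^j\le\theta|e|<2^{j+1}$, and that the distance between the ends of an arc is at most $1+4\theta$ times its length. Climbing to level $l$ takes a tree arc of length $4t2^l$, which forces $2^l<2^j/\theta$. An arc of level $l$ represents an edge of length at most $4\cdot2^l/\theta$, and this is at least $2^j$ only if $l\ge j-b$.

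For (d), turn tree arcs and jump arcs into jumps. Turn the edge arc of $f$ into $f$ flanked by two jumps of length at most $2\theta|f|$. Add two jumps of length at most $2\theta|e|$ at the ends.
\end{proof}

\head{3.1.3~ Cutting Out Dense Boxes.}
We maintain a set of \emph{active} items. Initially it contains the unbought demands, all edge arcs and jump arcs, and, for each candidate $f$, the tree arcs above its two endpoints up to the level of $f$. A candidate $f$ contributes size $O(\theta|f|+1)$, so the initial total size is at most $cW$.

The \emph{load} of a node $(x,i)$ is the total size of the active items of level at most $i$ that are positioned within $2^{i+1}$ of $x$. The node is \emph{dense} if its load exceeds $q2^i$. An item of level $j$ and position $z$ \emph{meets} the sphere of radius $R$ about $x$ if $\bigl||xz|-R\bigr|\le\Lambda2^j$. The \emph{box} $B(x,i,R)$ is the set of nodes of level at most $i$ within distance $R$ of $x$.

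\begin{lemma}[Thin Spheres]\label{sphere}
Suppose that no node of level below $i$ is dense, and let $x\in X$. The active items of level at most $i$ positioned within $2\Lambda2^i$ of $x$ have total size at most $cq2^i$. Every interval of length $2^i$ in $[0,\Lambda2^i]$ contains a radius whose sphere about $x$ is met by at most $cq$ active items of level at most $i$.
\end{lemma}
\begin{proof}
An item of level below $i$ counts in the load of the level-$(i-1)$ ancestor of its position, and only $c$ such nodes are involved. Items of level $i$ are bounded by Observation \ref{basic}(c). An item of level $j$ meets the sphere for a set of radii of measure at most $2\Lambda2^j$, so the second claim follows by averaging.
\end{proof}

While there is a dense node, take one of lowest level, say $(x,i)$, and perform a \emph{cut} there. Use Lemma \ref{sphere} to choose
\[
R_1\in[2\cdot2^i,\ 3\cdot2^i],\qquad R_2\in[2^i/\theta,\ 2^i/\theta+2^i].
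\]
These radii define the \emph{inner} and \emph{outer} spheres, and the inner and outer boxes $B(x,i,R_1)$ and $B(x,i,R_2)$. Let $T$ be the set of ends, in the outer box, of active arcs of level at most $i$ that meet the outer sphere. The cut has three steps.
\begin{enumerate}
\item Buy and deactivate every active demand whose level $j$ satisfies one of the following. Either $j\le i$ and the demand meets the inner sphere, or $|j-i|\le b$ and the demand is positioned within $3\cdot2^i+\Lambda2^j$ of $x$.
\item Form a new \emph{piece}. It consists of the remaining active demands of level at most $i$ positioned within $R_1$ of $x$, and the active arcs with both ends in the inner box. Deactivate these items.
\item Activate the tree arcs leading from the nodes of $T$ up to level $i$. Activate all shortcuts between level-$i$ nodes within $2\cdot2^i/\theta$ of $x$, and buy the edges they represent.
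\end{enumerate}
When no dense node is left, the active items form the last piece. Edge arcs and demands are never reactivated. So each edge arc, and each unbought demand, belongs to exactly one piece.

\head{3.1.4~ Putting It All Together.}
In each piece we select a cheap set of edge arcs that, together with the other arcs of the piece, serves all scenarios of its demands (Lemma \ref{dp}). The output $H$ consists of the bought edges and the candidates whose arcs were selected.

\subsection{The Weight of the Cuts}

\begin{lemma}[Cuts Pay for Themselves]\label{pay}
If $q$ is a large enough constant, there are at most $cn^4$ cuts, and the edges they buy weigh at most $\eps W$ in total.
\end{lemma}
\begin{proof}
Fix a constant $0<\gamma\le1/2$, and consider a cut at $(x,i)$. Let $I$ consist of the active items of level at most $i$ that meet the inner sphere, the demands bought in Step 1, and the arcs activated in Step 3. All of these have level at most $i+b$ and lie within $c2^i$ of $x$.

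Let $g>b$ be an integer. By Observation \ref{basic}(c), the members of $I$ of level above $i-g$ have total size at most $c_g2^i$, with $c_g$ independent of $q$. The other members are at most $cq$ items meeting the inner sphere, and the lower parts of $|T|\le cq$ vertical paths. Their total size is at most $cq2^{i-g}$. Choosing first $g$ and then $q$, we make the total size of $I$ at most $\gamma q2^i$.

Every item counted in the load of $(x,i)$ is deactivated in Step 1 or 2, unless it is an arc meeting the inner sphere. We may take $\gamma\le1/4$, so the total active size drops by at least $(1-2\gamma)q2^i\ge q2^i/2$. Hence the sum of $q2^i$ over all cuts is at most $cW$, which also bounds their number. A bought edge weighs at most $4/\theta$ times the size of its item. So the cuts buy weight at most $(4\gamma/\theta)cW$, which is at most $\eps W$ for small $\gamma$.
\end{proof}

\subsection{Fault-Tolerance and Stretch}

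We now show that the cuts destroy no path that $H^\circ$ needs. Fix a scenario $(e,Z)$ with $e=uv$ and $|e|\ge n^2$. Let $Q$ be its path from Lemma \ref{cand}.

A \emph{shadow} of $Q$ is a sequence of nodes, called entries, from the terminal above $u$ to the terminal above $v$. Each entry is labeled with an \emph{anchor}, a vertex of $Q$ of which it is an ancestor. The anchors appear in the order of $Q$, starting at $u$ and ending at $v$, but may skip vertices. For an anchor $w$, let $g^-(w)$ and $g^+(w)$ be the lengths along $Q$ to the previous and next anchors. We set $g^-(u)=g^+(v)=|e|$. We require the following.
\begin{enumerate}
\item[(S1)] The entries with a given anchor form a path of tree arcs.
\item[(S2)] Consecutive entries with different anchors $w,w'$ are the same node, or are joined by an unblocked shortcut, or are joined by the arc of an edge $ww'$ of $Q$.
\item[(S3)] Every entry of level $l$ with anchor $w$ satisfies $2^l\le1+2\theta\,(g^-(w)+g^+(w))$.
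\end{enumerate}

\begin{lemma}[Shadows Are Short]\label{short}
A shadow is a walk of length at most $(1+\eps)t|e|$ with no blocked arc.
\end{lemma}
\begin{proof}
Neither $Q$ nor the shortcuts used are blocked. Let $L(w)$ be the highest level of an entry anchored at $w$. By (S3),
\[
\sum_w2^{L(w)}\le n+4\theta(\omega(Q)+|e|)\le n+12\theta t|e|.
\]
The tree arcs above $w$ have total length at most $2M2^{L(w)}$. The step to the next anchor has length $g^+(w)$ if it is an edge arc, and at most $g^+(w)+4\cdot2^{L(w)}$ if it is a shortcut. If it is a jump arc, its length is at most $M(1/\theta+4)$. The total is at most
\[
(1+\theta)t|e|+(2M+4)(n+12\theta t|e|)+cn\le(1+\eps)t|e|,
\]
by the choice of $\theta$ and since $|e|\ge n^2$.
\end{proof}

\begin{lemma}[Shadows Survive the Cuts]\label{survive}
As long as $e$ is active, $Q$ has a shadow made of active arcs. If $e$ is placed in a piece, $Q$ has a shadow made of arcs of that piece.
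\end{lemma}
\begin{proof}
Initially take all vertices of $Q$ as anchors, and join the arcs of its edges by tree arcs. These are active, and (S3) holds by the definition of levels.

Consider a cut at $(x,i)$ that does not buy $e$, and let $j$ be the level of $e$. By Lemma \ref{short}, Observation \ref{basic}(b) applies to the current shadow.

\emph{Case 1: $j<i-b$.} The demand does not meet the inner sphere, and its shadow stays below level $i$. So either $e$ and its entire shadow go to the new piece, or $e$ stays active and its shadow misses the inner box.

\emph{Case 2: $|j-i|\le b$.} Since $e$ was not bought, its position is farther than $R_1+\Lambda2^j$ from $x$. So $e$ stays active and its shadow misses the inner box.

\emph{Case 3: $j>i+b$.} The demand stays active, and its terminals lie above both boxes. If the shadow misses the inner box, we keep it. Otherwise let $\mu$ be an entry in the inner box, and let $\alpha$ and $\beta$ be the first and last entries in the outer box. The arcs before $\alpha$ and after $\beta$ stay active.

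Replace the portion from $\alpha$ to $\beta$ as follows. Climb from $\alpha$ to level $i$, keeping the anchor of $\alpha$. Move to the level-$i$ node above $\beta$, by a shortcut if the two nodes differ. Descend to $\beta$, using the anchor of $\beta$. Both level-$i$ nodes are within $R_2+2^{i+1}\le2\cdot2^i/\theta$ of $x$, so the shortcut is activated in Step 3. Its length is at most $4\cdot2^i/\theta<2^j\le\theta|e|$, so it is not blocked.

The values $g^\pm$ of the remaining anchors can only grow, so the old entries still satisfy (S3). It remains to check the new entries and tree arcs. By symmetry we consider those above $\alpha$, which exist only if $\alpha$ has level below $i$.

In that case the entry $\alpha^-$ preceding $\alpha$ has level at most $i$, so it is farther than $R_2$ from $x$. The arc from $\alpha^-$ to $\alpha$ therefore meets the outer sphere. Hence $\alpha\in T$, and the required tree arcs are activated. Moreover, the anchors of $\alpha^-$ and $\mu$ are at distance at least
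\[
R_2-R_1-2\cdot2^{i+1}\ge2^i/(2\theta).
\]
Let $w$ be the anchor of $\alpha$. The anchor of $\alpha^-$ is $w$ or the previous anchor. The anchor of $\mu$ lies on $Q$ between $w$ and the anchor of $\beta$, which is now $w$ or the next anchor. Thus $g^-(w)+g^+(w)\ge2^i/(2\theta)$ in the new shadow, which gives (S3) for the new entries.

Finally, delete any backtracking among entries with the same anchor. This restores (S1).
\end{proof}

\subsection{Running Time}

The \emph{graph of a piece} has the nodes as its vertices. It contains the arcs of the piece, and a clique on the zone of each demand of the piece.

\begin{lemma}[Pieces Are Tree-Like]\label{tw}
The graph of every piece has constant treewidth.
\end{lemma}
\begin{proof}
First, the conclusion of Lemma \ref{sphere} holds for the items of a piece at every level $l$. For the last piece this is clear. For a piece cut at level $i$, it holds for $l\le i$ because no node below level $i$ was dense at that time. It holds for $l>i$ by the same averaging, because the whole piece has size at most $cq2^i$.

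Let $U$ be a nonempty set of nodes. Let $\kappa=2^{O(d)}$ bound the number of level-$(l-1)$ nodes in a ball of radius $4\cdot2^l$. Choose a lowest node $(y,l)$ whose subtree in the net-tree contains at least $|U|/(2\kappa)$ members of $U$. Choose $R\in[2\cdot2^l,3\cdot2^l]$ so that at most $cq$ items of the piece of level at most $l$ meet the sphere of radius $R$ about $y$. Let $S$ consist of the ends and zones of these items, together with the nodes of $B=B(y,l,R)$ of level at least $l-2b$. Then $S$ has constant size.

No edge joins $B\setminus S$ to the complement of $B$. Indeed, such an edge would come from an item of level below $l-b$. Both its ends would have level below $l$, so they would lie on opposite sides of the sphere. The item would meet the sphere, and both ends would be in $S$.

The box $B$ contains the subtree of $(y,l)$, so at most $(1-\frac1{2\kappa})|U|$ members of $U$ lie outside it. The set $B\setminus S$ is covered by the subtrees of $\kappa$ nodes of level $l-1$, so it contains at most $|U|/2$ members of $U$. Repeating the argument $O(\kappa)$ times, on the members of $U$ in the heaviest component, we find a constant-size set whose removal leaves at most $|U|/2$ members of $U$ in each component. A graph that has such a separator of size $s$ for every $U$ has treewidth $O(s)$ \cite{RS86}.
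\end{proof}

In a piece, an edge arc costs the weight of its candidate. All other arcs are free and are always selected.

\begin{lemma}[Solving a Piece]\label{dp}
In time $f(d,k,t,\eps)\,n^{O(1)}$ one can select edge arcs of a piece with the following properties. Their cost is at most that of the edge arcs of $H^\circ$ in the piece. For each scenario $(e,Z)$ with $e$ in the piece, the selected arcs contain an unblocked walk of length at most $(1+\eps)^2t|e|$ between the terminals of $e$.
\end{lemma}
\begin{proof}
Compute a rooted binary tree decomposition of constant width and depth $h=O(\log n)$ \cite{Bod96,BH98}. The zone of a demand $e$ is a clique, so it lies in some bag; assign $e$ to that bag. Since $(1+\eps)^2\le2$, Observation \ref{basic}(b) shows that only blocked arcs inside the zone matter. There are constantly many arcs inside the zone. So the scenarios of $e$ give constantly many distinct constraints, which we list by letting $Z$ range over the endpoints of the edges these arcs represent.

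An \emph{excursion} of a bag $A$ is a walk between two nodes of $A$ whose interior is nonempty and disjoint from $A$. It is \emph{inner} if its interior lies in the bags below $A$, and \emph{outer} if its interior avoids those bags. Every excursion is of one of these two kinds.

A \emph{state} of $A$ specifies the selected arcs with both ends in $A$. For each pair of nodes of $A$ it also specifies an inner and an outer \emph{promise}, which are claimed upper bounds on the shortest excursion of each kind. A promise is $\infty$ or a power of $1+\eps/(4h)$ between $1$ and $n^{O(1)}$. So a bag has $(\log n)^{O(1)}$ states, with a constant exponent depending on $d,k,t,\eps$. We impose four conditions.
\begin{enumerate}
\item Adjacent bags agree on their common arcs.
\item Each finite inner promise of $A$ is at least the length of an excursion assembled from the selected arcs and inner promises of the children of $A$.
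\item Each finite outer promise of a child of $A$ is at least the length of an excursion of that child assembled from the selected arcs of $A$ and of the other child, the outer promises of $A$, and the inner promises of the other child. The root has no finite outer promise.
\item For each constraint of a demand $e$ assigned to $A$, the unblocked selected arcs of $A$ and the promises of $A$ connect the terminals within length $(1+\eps)^2t|e|$.
\end{enumerate}
Each condition involves only a bag and its children. Dynamic programming therefore finds a cheapest valid assignment of states, charging each arc at the highest bag that contains both its ends. The time bound holds because $(\log n)^a\le f(a)\,n$.

In a valid assignment, all inner promises are kept, by induction from the leaves. Then all outer promises are kept, by induction from the root. An excursion uses no arc with both ends in the bag, and hence no arc inside the zone. So condition 4 yields the required walks.

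Conversely, select the edge arcs of $H^\circ$. Compute the inner promises upward and the outer promises downward, rounding up each time. At most $2h$ roundings are nested, so lengths are overestimated by a factor of at most $1+\eps$. By Lemmas \ref{short} and \ref{survive}, this assignment is valid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each edge arc lies in one piece. By Lemmas \ref{cand}, \ref{pay} and \ref{dp},
\[
\omega(H)\le\omega(H^\circ)+2\eps W\le(1+4\eps)\OPT.
\]
A bought demand serves its own scenarios. For any other scenario $(e,Z)$, Lemma \ref{dp} gives an unblocked walk, and every shortcut on it has been bought. Observation \ref{basic}(d) turns this walk into a chain in $H$ of cost at most $(1+3\eps)t|e|$ with no blocked edge. By Lemma \ref{long}, $H$ is a $k$-FT $(1+O(\eps))t$-spanner. There are $O(n\log n)$ nodes and at most $cn^4$ cuts, so the running time is as claimed.
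\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
Run the scheme with stretch $t/(1+\eta)$ and accuracy $\eta$, for a small constant $\eta$. It returns a $k$-FT $t$-spanner of weight at most $(1+\eta)\OPT(k,t/(1+\eta))$. Call $t$ \emph{bad} if $\OPT(k,t/(1+\eta))>(1+\eps/2)\OPT(k,t)$.

On $[(1+t_0)/2,\infty)$ the function $\OPT(k,\cdot)$ is non-increasing. By Theorem \ref{lst} it lies in $[W,cW]$, with $c$ independent of $\eta$. So a set of bad values with pairwise ratios above $1+\eta$ has $O(\eps^{-1}\log c)$ members. The bad values therefore have measure $O(\eta t_1\eps^{-1}\log c)$, which is at most $\eps$ for small $\eta$.
\end{proof}

\section{An Arbitrary Number of Faults}

We prove Theorem \ref{allk} with stretch $1+O(\eps)$, for sufficiently small $\eps$. Let $K=k+1$ and $m=\lfloor k/2\rfloor+1$, so that $2m\ge K$. Let $r_i(p)$ be the distance from $p$ to its $i$th nearest other point, with $r_0(p)=0$. Put $\sigma(p)=\sum_{i=1}^Kr_i(p)$. We use two standard lower bounds (cf.\ \cite{CV07}):
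\begin{equation}\label{lb}
\sum_p\sigma(p)\le2\,\OPT(k,\infty),\qquad KW\le2\,\OPT(k,\infty).
\end{equation}
The first holds because all degrees are at least $K$. For the second, suppose that the pairs at distance at most $r$ form $a\ge2$ components. A $K$-connected graph has at least $Ka/2$ edges longer than $r$, while a minimum spanning tree has $a-1$. Integrate over $r$.

\subsection{The Construction}

{\bf Centers and bags.}
Let $H_0$ be a $k$-FT $(1+\eps)$-spanner of degree $\eps^{-O(d)}k$. The \emph{bag} $S_p$ consists of $p$ and its $m-1$ nearest neighbors in $H_0$. Let $\rho(p)$ be the largest distance from $p$ to a point of $S_p$. Then $\rho(p)\le2r_{m-1}(p)$. Indeed, if $m\ge2$, delete the $m-2$ nearest neighbors of $p$ in $H_0$. One of the $m-1$ points nearest to $p$ survives, and the first edge of the spanner path to it has length at most $2r_{m-1}(p)$.

Put $L=24/\eps$, and scan the points by non-decreasing $\rho$. Make $p$ a \emph{center} unless a 2-approximate nearest neighbor query among the current centers returns a center within $2L\rho(p)$. Distinct centers satisfy $|xy|>L\max(\rho(x),\rho(y))$.

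Afterwards assign each point $p$ to a 2-approximate nearest center $\pi(p)$. Put $h(p)=|p\,\pi(p)|$, so $h(p)\le4L\rho(p)$. The \emph{cell} of a center $x$ is $\pi^{-1}(x)$. Let $\lambda(x)$ be the distance from $x$ to the nearest other center. The cell contains the ball of radius $\lambda(x)/4$ about $x$, and hence contains $S_x$.

\head{Gates.}
Let $\Gamma$ be the 1-FT $(1+\eps)$-spanner of the centers given by Theorem \ref{lst}, or the complete graph if there are at most two centers. Its degree is $\Delta=\eps^{-O(d)}$ and its weight is $\eps^{-O(d)}W$. Let $x'$ be the nearest neighbor of $x$ in $\Gamma$. Then $S_{x'}$ lies within $3\lambda(x)$ of $x$.

For an edge $e$ of $\Gamma$ at $x$, call a point \emph{eligible} if it lies in the cell of $x$ or in $S_{x'}$, and is within $\eps|e|$ of $x$. All of $S_x$ is eligible. The \emph{gate} of $e$ at $x$ consists of $K$ eligible points, or of all of them if there are fewer. Thus the gate contains a survivor whenever some eligible point survives.

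\head{Bands.}
Let $A$ and $B$ be the two gates of $e$, with sizes $a\ge a'$. Index $A$ by $\mathbb Z_a$ and $B$ by $0,\ldots,a'-1$. The \emph{band} of $e$ joins $i\in B$ to $i,i+1,\ldots,i+K-a'\pmod a$ in $A$. It has at most $a'(K+1-a')$ edges.

If both gates contain survivors, then some edge of the band survives. To see this, suppose that $B$ has $s\ge1$ survivors. They have at least $\min(a,\,s+K-a')$ neighbors in $A$, whereas at most $k-(a'-s)=s+K-a'-1$ points of $A$ fail.

The spanner $H$ consists of all bands, and of the edges $pq$ of $H_0$ with $\eps^2|pq|\le\max(h(p),h(q))$.

\subsection{Analysis}

{\bf Degree and running time.}
A point belongs to at most $\Delta+\Delta^2$ gates, so the degree is $\eps^{-O(d)}k$. The structure of Cole and Gottlieb \cite{CG06} supports insertions and 2-approximate nearest neighbor queries in time $2^{O(d)}\log n$. Bags are found by linear-time selection, and gates by scanning cells and bags. There are at most $n/m$ centers, so the bands have $\eps^{-O(d)}kn$ edges. The time bound follows.

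\head{Weight.}
We have $\sigma(p)\ge Kr_{m-1}(p)/2$. So the retained edges of $H_0$ weigh at most
\[
\eps^{-O(d)}k\sum_ph(p)\le\eps^{-O(d)}\sum_p\sigma(p).
\]
The bands whose two gates have $K$ points each weigh at most $2K\omega(\Gamma)\le\eps^{-O(d)}KW$ in total.

Now suppose that the smaller gate of $e$ is at $x$ and has $a'<K$ points. Then $3\lambda(x)>\eps|e|$, since otherwise all $2m\ge K$ points of $S_x\cup S_{x'}$ would be eligible. So the ball of radius $\eps|e|/12$ about $x$ lies in the cell of $x$, and has at most $a'$ points. Since $\rho(x)\le\eps|e|/24$, every $p\in S_x$ satisfies $\sigma(p)\ge(K+1-a')\eps|e|/24$. The band therefore weighs at most
\[
2K(K+1-a')|e|\le\frac{96}{\eps}\sum_{p\in S_x}\sigma(p).
\]
The bags of the centers are disjoint, and each is charged at most $\Delta$ times. By (\ref{lb}), $\omega(H)\le\eps^{-O(d)}\OPT(k,\infty)$.

\head{Fault-tolerance and stretch.}
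Fix $Z$, and let $pq$ be an edge of $H_0\setminus Z$ that was not retained. Put $x=\pi(p)$ and $y=\pi(q)$. Then $h(p),h(q)<\eps^2|pq|$, so $x\ne y$. Call a center \emph{dead} if its bag lies in $Z$. Since $2m>k$, at most one center is dead. Thus $\Gamma$ has a simple $x$--$y$ path of length $(1+O(\eps))|pq|$ with no dead interior center.

Let $e$ be the first edge of this path. If $|e|\ge\eps|pq|$, then $p$ is eligible for the gate of $e$ at $x$. Otherwise we discard $e$. Treat the last edge in the same way.

Every remaining edge $e$ has a survivor in both gates. Its band therefore has a surviving edge, whose endpoints are within $\eps|e|$ of those of $e$. Join these edges to each other and to $p,q$ by jumps, of total length $O(\eps)|pq|$. For $M=4$ this is a chain of cost $(1+O(\eps))|pq|$. Lemma \ref{jump}, applied with $D=H_0$, completes the proof of Theorem \ref{allk}. \qed

\section{Hardness of Exact Stretch}

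We prove Theorem \ref{hard}. Minimum vertex cover is APX-hard in cubic graphs \cite{AK00}. Let $F$ be a cubic graph on $\nu$ vertices, with minimum cover size $\tau\ge\nu/2$. We may assume that no component is $K_4$, so $F$ can be properly 3-colored by Brooks' theorem.

\head{The metric.}
For each color create a path of unit edges on the positions $0,\ldots,4\nu$. For the $a$th vertex $v$ of that color add a point $p_v$. Join it to position $4a$ by a unit edge, and to position $4a-1$ by a \emph{chord} of length $3/2$. This gives three \emph{clusters}. Join a new point $o$ to position $0$ of each path by an edge of length $L=400\nu$.

Distances inside a cluster, and distances from $o$, are shortest-path distances in this graph. Let $T$ be the tree obtained by deleting the chords, and let $h(p)$ be the distance from $o$ to $p$ in $T$. For $p,q$ in different clusters put
\[
|pq|=\tfrac23\,(h(p)+h(q)),
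\]
and subtract $1/15$ if $\{p,q\}=\{p_v,p_w\}$ for an edge $vw$ of $F$.

For distinct $p,p'$ in one cluster we have $|pp'|\ge1$ and $|h(p)-h(p')|\le\frac43|pp'|$. So for $q$ in another cluster,
\[
\bigl||pq|-|p'q|\bigr|\le\tfrac89|pp'|+\tfrac1{15}\le|pp'|.
\]
Each cluster has diameter below $L$, and all distances not inside a cluster lie in $[L,2L)$. Hence this is a metric. Each cluster is a path with pendant points, so the doubling dimension is bounded by an absolute constant.

\head{The optimum.}
We claim that $\OPT(0,\frac32)=13\nu+3L+\frac32\tau$. For the upper bound, take $T$ and the chords of a minimum cover. Pairs inside a cluster, and pairs containing $o$, have stretch at most $4/3$. Pairs in different clusters have stretch at most $3/2$, because a chord saves $1/2\ge\frac32\cdot\frac1{15}$.

Conversely, a $\frac32$-spanner contains all $13\nu$ unit edges, because every path of two or more edges has length at least $2$. It also has at least three edges not inside a cluster. If one of them joins two clusters, they weigh at least $3L+L/3-1>3L+\frac32\nu$, and we are done.

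Otherwise every cluster has an edge to $o$. Let $C$ be the set of vertices $v$ such that $p_v$ is incident to a non-unit edge. Suppose that $vw\in F$ and $v,w\notin C$. A path from $p_v$ to $p_w$ starts and ends with unit edges and passes through $o$. Its length is at least $h(p_v)+h(p_w)>\frac32|p_vp_w|$, a contradiction. So $C$ is a vertex cover.

A non-unit edge at $p_v$ has length at least $3/2$. It has length at least $3$ if it joins two such points, and at least $L+3/2$ if it ends at $o$. The spanner therefore weighs at least $13\nu+3L+\frac32|C|$, which proves the claim.

Since $13\nu+3L=O(\tau)$, a $(1+\eps)$-approximation of $\OPT(0,\frac32)$ gives a $(1+O(\eps))$-approximation of $\tau$. Theorem \ref{hard} follows. \qed

\end{document}
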